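\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathfrak{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
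\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sym}{Sym}

\title[Minimising metrics on projective surfaces]{Entire lines and the existence of minimising metrics on projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mettler's functional $\E$ measures how far the geodesics of a Riemannian metric are from the paths of a given projective structure. We prove that on a closed oriented projective surface $\E$ has a smooth global minimiser, unless some path without self-crossings is projectively parametrised by the entire real line. In particular, every closed oriented projective surface that is hyperbolic in the sense of Kobayashi, flat or not, carries a metric which fits its paths best. The same holds for the conformal counterpart of $\E$, and the absence of such lines is equivalent to the coercivity of that functional. Some hypothesis is needed: every closed oriented surface admits a non-metrisable projective structure for which the infimum of $\E$ is zero.
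\end{abstract}

\maketitle

\section{Introduction}

Two torsion-free connections on a surface $M$ define the same \emph{projective structure} $\proj$ if their geodesics agree as unparametrised curves. The structure is \emph{metrisable} if it contains the Levi-Civita connection ${}^g\nabla$ of a Riemannian metric $g$. Most projective structures are not, even locally \cite{BDE}, and one would then like to find a metric whose geodesics fit the given paths as well as possible. Mettler \cite{Me26} recently made this precise by means of a functional on the space of metrics. On a closed oriented surface it reads
\[
\E(g)=\int_M|\Phi_g|^2_g\,d\mu_g,\qquad \Phi_g=(\nabla-{}^g\nabla)_0,
\]
where $\nabla\in\proj$ and the subscript denotes the trace-free part. It is invariant under homothety, and its zeros are the metrics with ${}^g\nabla\in\proj$. The totally trace-free part $A_{[g]}$ of $\Phi_g$ is conformally invariant \cite{MTr}. It gives rise to a second functional
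\[
\A([g])=\int_M|A_{[g]}|^2_g\,d\mu_g\leq\E(g),
\]
which vanishes exactly when $\proj$ contains a Weyl connection for $[g]$. The functional $\A$ was introduced in \cite{Me20}, together with the question whether its infimum is attained.

Within a fixed conformal class the existence problem for $\E$ is settled. Every conformal class on a surface contains a conformally critical metric \cite{Me26}. The corresponding statement in higher dimensions, suggested in \cite{Me26}, now follows from the spectral bound proved there and the solution of the Bahri--Brezis problem by Chen and Ma \cite{CM}. Much less is known once the conformal class varies. Critical points can be manufactured by building $\proj$ from a metric and a holomorphic cubic differential. By the theory of affine spheres \cite{CY,Lo,La}, properly convex projective structures arise in this way, so their Blaschke metrics are critical \cite{Me20,Me26}. We know of no existence theorem for either functional that starts from a general non-flat projective structure.

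We show that existence can fail only in the presence of a particular kind of geodesic. Choose $\nabla\in\proj$ preserving an area form. Along an affinely parametrised geodesic $\gamma$, the quotient of two independent solutions of
\begin{equation}\label{eq:jacobi}
\ddot J+\Ric(\dot\gamma,\dot\gamma)J=0
\end{equation}
is called a \emph{projective parameter}. It is classical that, up to M\"obius transformations, this parameter depends only on $\proj$. An \emph{entire line} is a geodesic on an open interval which some projective parameter maps diffeomorphically onto $\R$. We call an immersed curve \emph{simple} if it has no transversal self-intersection. Our main result is:

\begin{restatable}{mainthm}{thmexistence}\label{thm:existence}
Let $(M,\proj)$ be a closed oriented projective surface without simple entire lines. Then $\E$ attains its infimum at a smooth Riemannian metric and $\A$ attains its infimum at a smooth conformal structure. In particular, $\proj$ is metrisable if and only if $\inf\E=0$, and $\proj$ contains a Weyl connection if and only if $\inf\A=0$.
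\end{restatable}

Entire lines are the projective analogue of entire curves in a complex manifold, and Kobayashi's projective pseudo-distance \cite{Ko,Wu} vanishes along them. Theorem~\ref{thm:existence} therefore applies to all closed oriented projective surfaces that are hyperbolic in Kobayashi's sense. Its hypothesis is open in $\proj$. It holds whenever some $\nabla\in\proj$ has negative Ricci curvature, and for all projective structures near that of a metric with Anosov geodesic flow. In the properly convex case the minimiser is the Blaschke metric, so the theorem provides a counterpart of this metric for non-flat structures.

The difficulty in minimising $\E$ is that the unknown metric also defines the norm in which its derivatives are measured. A bound on $\E$ does not prevent $g$ from degenerating along some direction, and the variational equations then degenerate with it. To quantify this, we fix a background metric $g_0$ and consider the \emph{total distortion}
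\[
\D(g)=\int_M(\tr_gg_0)\,d\mu_g.
\]
It depends only on $[g]$, and a change of $g_0$ alters it by a bounded factor. The first half of the proof determines exactly when $\A$ controls $\D$ linearly.

\begin{restatable}{mainthm}{thmcoercive}\label{thm:coercive}
A closed oriented projective surface has no simple entire lines if and only if there are constants $\delta,C>0$ such that $\A([g])\geq\delta\,\D(g)-C$ for all Riemannian metrics $g$.
\end{restatable}

Here the idea is to study the direction in which $g$ degenerates. Its integral curves are simple and almost geodesic, and along them $\A$ dominates the index form of \eqref{eq:jacobi}, up to small errors. If this form is not uniformly positive, a rescaling argument modelled on Brody's lemma \cite{Br} produces an entire line. The resulting alternative between a solution and a destabilising object follows the pattern of the Uhlenbeck--Yau theorem \cite{UY}.

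A bound on $\D$ controls the degeneration only on average. The second half of the proof shows that this suffices, with no assumption on $\proj$.

\begin{restatable}{mainthm}{thmcompact}\label{thm:compact}
Let $(M,\proj)$ be a closed oriented projective surface and $(g_j)$ a minimising sequence for $\E$ with $\sup_j\D(g_j)<\infty$. Then, up to homotheties, a subsequence converges in measure to a smooth metric minimising $\E$. Likewise, every minimising sequence for $\A$ with bounded total distortion subconverges in measure to a smooth conformal structure minimising $\A$.
\end{restatable}

We compare the members of the sequence with smooth competitors, as Simon \cite{Si} did for the Willmore functional, and apply Widman's hole-filling technique \cite{Wi} in conformal coordinates for $g_j$. The key point is that the competitors can be built with constants that do not depend on how degenerate $g_j$ is.

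On the $2$-sphere, $\A$ has no critical points other than its zeros \cite{Me20}. For $\E$, existence can fail in every genus:

\begin{restatable}{mainthm}{thmnonexistence}\label{thm:nonexistence}
Every closed oriented surface admits a non-metrisable projective structure with $\inf\E=0$. For this structure $\E$ has no minimiser.
\end{restatable}

The hypothesis of Theorem~\ref{thm:existence} is not necessary for existence, as the round sphere shows. We leave open which simple entire lines actually obstruct existence, whether the minimisers in Theorem~\ref{thm:existence} are unique, and what happens in higher dimensions.

\section{Setup}

\subsection{The two functionals}

Throughout, $(M,\proj)$ is a closed, connected, oriented projective surface, and metrics are smooth unless stated otherwise. For a $1$-form $\eta$ we write $\sym(\eta)^a_{bc}=\delta^a_b\eta_c+\delta^a_c\eta_b$. The elements of $\proj$ are obtained from any one of them by adding tensors of this form. The trace-free part of a section $\Phi$ of $S^2(T^*M)\otimes TM$ is $\Phi_0=\Phi-\frac13\sym(\eta)$, where $\eta_b=\Phi^a_{ab}$. From \cite[\S\S2--3]{Me26} we recall the decomposition
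\[
\Phi_g=A+(g\otimes X_g)_0,\qquad X_g=\tfrac34\tr_g\Phi_g,\qquad |\Phi_g|^2_g=|A|^2_g+\tfrac43|X_g|^2_g,
\]
in which $A=A_{[g]}$ is conformally invariant and $X_{\exp(2u)g}=\e^{-2u}(X_g+\grad_gu)$. After lowering an index, $A$ is totally symmetric and trace-free \cite[\S2]{Me20}.

Let $\omega$ be the area form of the background metric $g_0$. From now on $\nabla$ denotes the unique element of $\proj$ with $\nabla\omega=0$, and $\Ric$ its Ricci tensor, which is symmetric. Divergences are taken with respect to $\omega$. Unless stated otherwise, $C$ denotes positive constants depending only on $(M,\proj,g_0)$.

Every metric can be written uniquely as $g=\e^{2u}h$ with $d\mu_h=\omega$. Since $\nabla$ and ${}^h\nabla$ both preserve $\omega$, we have $\Phi_h=\nabla-{}^h\nabla$. We define a function $\Lambda\geq2$ and a vector field $\theta$ by
\[
\Lambda=\tr_hg_0,\qquad \theta^a=\tfrac12\nabla_bh^{ab}=\tfrac23X_h^a,
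\]
so that $\D(g)=\int_M\Lambda\,\omega$. To treat $\E$ and $\A$ together, we set, for $\sigma\in\{0,1\}$,
\[
\E_\sigma(g)=\int_M\Big(|A|^2_h+\tfrac43|\sigma X_h+\grad_hu|^2_h\Big)\omega.
\]
Then $\E_1=\E$, whereas $\E_0(g)\geq\A([g])$ with equality exactly when $u$ is constant. Minimising $\A$ is thus the same as minimising $\E_0$.

We shall measure the size of $g$ by
\[
G_g=\big(|\nabla g|^2_g+\tr_gg_0\big)^{1/2},\qquad \nu_g=G_g^2\,d\mu_g.
\]
The measure $\nu_g=(|\nabla h|^2_h+8|\d u|^2_h+\Lambda)\omega$ is invariant under homothety. By Koszul's formula, $|\nabla h|_h$ and $|\Phi_h|_h$ are comparable, hence
\begin{equation}\label{eq:comparable}
C^{-1}\nu_g\leq\big(|A|^2_h+|\theta|^2_h+|\d u|^2_h+\Lambda\big)\omega\leq C\nu_g.
\end{equation}
A covariant $r$-tensor $T$ satisfies $|T|_h\leq\Lambda^{r/2}|T|_{g_0}$. Differentiating $\Lambda=\tr_hg_0$ therefore gives $|\d\Lambda|_h\leq\Lambda|\nabla h|_h+C\Lambda^{3/2}$, and so
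\begin{equation}\label{eq:logLambda}
\big(|\d\log\Lambda|^2_h+|\d u|^2_h\big)\omega\leq C\nu_g.
\end{equation}

\subsection{An integral identity}

The next formula is a variant of the observation in \cite{Me20} that $\A$ differs from an indefinite Dirichlet energy by a topological constant.

\begin{lem}
Every metric $g$ satisfies
\begin{equation}\label{eq:GB}
\A([g])=4\pi\chi(M)+\int_M\big(|\theta|^2_h-\tr_h\Ric\big)\omega.
\end{equation}
Consequently,
\begin{equation}\label{eq:totalmass}
\nu_g(M)\leq C\big(\E_\sigma(g)+\D(g)\big).
\end{equation}
\end{lem}

\begin{proof}
Write $\Phi=\Phi_h$ and $X=X_h$, and let $K_h$ be the Gauss curvature of $h$. As $\Phi^a_{ab}=0$, we have
\[
\Ric_{ab}=K_hh_{ab}+{}^h\nabla_c\Phi^c_{ab}-\Phi^d_{ac}\Phi^c_{bd}.
\]
In an $h$-orthonormal frame $\Phi_{abc}=A_{abc}+B_{abc}$, where $B_{abc}=X_a\delta_{bc}-\frac13(\delta_{ab}X_c+\delta_{ac}X_b)$. From $B_{aab}=0$ and $B_{abb}=\frac43X_a$ we get $B_{dac}B_{cad}=-\frac49|X|^2_h=-|\theta|^2_h$. Since $A$ is totally symmetric and trace-free, it follows that
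\[
\tr_h\Ric=2K_h+2\div\theta-|A|^2_h+|\theta|^2_h.
\]
The Gauss--Bonnet theorem now gives \eqref{eq:GB}. Because $|\tr_h\Ric|\leq C\Lambda$ and $\Lambda\geq2$, we deduce $\int_M|\theta|^2_h\,\omega\leq\A([g])+C\D(g)$. Together with \eqref{eq:comparable} this yields \eqref{eq:totalmass}.
\end{proof}

On small sets the integrand of $\E_\sigma$ may be replaced by one that is comparable to $\nu_g$.

\begin{lem}\label{lem:local}
There exists $\delta_0>0$ such that, if two metrics $g$ and $g'$ agree outside a compact set $\Omega$ of $g_0$-diameter at most $\delta_0$, then
\[
\E_\sigma(g)-\E_\sigma(g')\geq C^{-1}\nu_g(\Omega)-C\nu_{g'}(\Omega).
\]
\end{lem}

\begin{proof}
For a $1$-form $\eta$ let $P_\eta$ be the symmetric part of $-\Ric-\nabla\eta-\eta\otimes\eta$, and let $\eta^\sharp$ be its $h$-dual vector field. Stokes' theorem gives $\int_M(\tr_h\nabla\eta)\,\omega=-2\int_M\eta(\theta)\,\omega$. Applying \eqref{eq:GB} to one half of $\A$, we obtain
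\begin{equation}\label{eq:lagrangian}
\E_\sigma(g)=2\pi\chi(M)+\int_ML_\eta(g)\,\omega,
\end{equation}
where
\[
L_\eta(g)=\tfrac12|A|^2_h+\tfrac12|\theta-\eta^\sharp|^2_h+\tfrac12\tr_hP_\eta+\tfrac43|\sigma X_h+\grad_hu|^2_h.
\]
Given $p\in M$, choose $\eta$ so that $\eta(p)=0$ and $\nabla\eta(p)$ is a large negative multiple of $g_0$. Then $P_\eta\geq g_0$ near $p$. By compactness there are finitely many $1$-forms and a number $\delta_0>0$ such that on each set of diameter at most $\delta_0$ one of them satisfies $P_\eta\geq g_0$. On such a set, \eqref{eq:comparable} and $|\eta|^2_h\leq C\Lambda$ give $C^{-1}\nu_g\leq L_\eta(g)\,\omega\leq C\nu_g$ for every metric $g$. The claim follows from \eqref{eq:lagrangian}.
\end{proof}

\subsection{Entire lines}\label{sub:lines}

Let $c$ be a curve parametrised by $g_0$-arclength $s$, with positively oriented unit normal $n$. Define $\alpha$ and $\kappa$ by
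\[
\nabla_{c'}c'=\alpha\,c'+\kappa\,n.
\]
The curve is a geodesic of $\proj$ if and only if $\kappa=0$. Note that $\alpha=-\frac12(\nabla_{c'}g_0)(c',c')$ is a smooth function of the unit vector $c'$. The \emph{index form} of $c$ is
\[
Q_c(W)=\int\Big(\big(W'+\tfrac12\alpha W\big)^2-\Ric(c',c')W^2\Big)\d s.
\]

Suppose that $c$ is a geodesic. The Euler--Lagrange equation of $Q_c$ is
\begin{equation}\label{eq:hill}
W''+kW=0,\qquad k=\Ric(c',c')+\tfrac12\alpha'-\tfrac14\alpha^2.
\end{equation}
Unit speed geodesics define a complete flow on the unit tangent bundle of $g_0$, and $k$ is a smooth function on this bundle. Let $\gamma(t)$ be an affine parametrisation of $c$ and put $v=\d s/\d t$, so that $v'=-\alpha v$. The substitution $W=v^{1/2}J$ gives
\begin{equation}\label{eq:affineindex}
Q_c(W)=\int\big(\dot J^2-\Ric(\dot\gamma,\dot\gamma)J^2\big)\d t
\end{equation}
and turns \eqref{eq:hill} into \eqref{eq:jacobi}. Moreover $\d t/J^2=\d s/W^2$. Hence a geodesic $c:I\to M$ is an entire line if and only if \eqref{eq:hill} has a positive solution $W$ on $I$ such that $\int W^{-2}\d s$ diverges at both ends of $I$.

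The solutions of \eqref{eq:jacobi} are the functions $\omega(\dot\gamma,Y)$, where $Y$ is a Jacobi field along $\gamma$. Thus the $g_0$-normal components of Jacobi fields are the functions $v^{-3/2}W$ with $W$ a solution of \eqref{eq:hill}.

\begin{lem}\label{lem:notstable}
If $c$ is an entire line, there is no $\delta>0$ such that $Q_c(V)\geq\delta\int V^2\d s$ for all smooth compactly supported $V$.
\end{lem}

\begin{proof}
Let $W$ be as above and $\tau=\int W^{-2}\d s$. Choose $\psi\in C^\infty_c(\R)$ equal to $1$ near $0$ and put $V_j=\psi(\tau/j)W$. An integration by parts gives $Q_c(V_j)=j^{-1}\int_\R(\psi')^2\to0$, whereas $\int V_j^2\d s$ stays bounded away from zero.
\end{proof}

\section{Coercivity}

\subsection{The index form of simple curves}

We begin with a version of Brody's argument.

\begin{lem}\label{lem:brody}
If there are no simple entire lines, then there exists $\delta>0$ such that $Q_c(W)\geq3\delta\int W^2\d s$ for every simple geodesic $c$ on a bounded interval $I$ and every $W\in H^1_0(I)$.
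\end{lem}

\begin{proof}
Otherwise there are simple geodesics $c_j$ on bounded intervals $I_j$ for which the lowest Dirichlet eigenvalue of $Q_{c_j}$ is less than $1/j$. After shortening $I_j$ we may assume that it equals $1/j$. Translate $s$ and normalise the positive eigenfunction so that
\[
W_j''+(k_j+1/j)W_j=0,\qquad W_j(0)=\max_{I_j}W_j=1,\qquad W_j'(0)=0.
\]
Extend $c_j$ and $W_j$ to $\R$ by their differential equations. A subsequence converges in $C^1_{\mathrm{loc}}$ to a geodesic $c$ and a solution $W$ of \eqref{eq:hill}. Let $I$ be the component of $\{W>0\}$ containing $0$. Since $W_j$ vanishes at the ends of $I_j$, each compact subinterval of $I$ lies in $I_j$ for large $j$. Hence $W\leq1$ on $I$. Also $c|_I$ is simple, because transversal self-intersections persist under $C^1$-small perturbations. The integral $\int W^{-2}\d s$ diverges at an infinite end of $I$ because $W\leq1$, and at a finite end because $W$ vanishes there. Thus $c|_I$ is a simple entire line, a contradiction.
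\end{proof}

The inequality survives for curves that are not geodesics if we penalise their curvature.

\begin{lem}\label{lem:curves}
In the situation of Lemma~\ref{lem:brody}, for every $l_0>0$ there exists $N>0$ such that
\[
Q_c(W)+N\int\kappa^2W^2\d s\geq2\delta\int W^2\d s
\]
for every simple unit speed curve $c:[0,l]\to M$ with $l\leq l_0$ and every $W\in H^1_0(0,l)$.
\end{lem}

\begin{proof}
Suppose that $(c_j,W_j)$ violates the inequality for $N=j$, with $\int W_j^2\d s=1$. Extend $W_j$ by zero to $[0,l_0]$. Since $\alpha$ and $\Ric$ are bounded, $(W_j)$ is bounded in $H^1_0$ and $\int\kappa_j^2W_j^2\d s\to0$. A subsequence converges uniformly, and weakly in $H^1_0$, to a function $W$ with $\int W^2\d s=1$.

On any compact interval in $\{W\neq0\}$ the curve $c_j$ is defined for large $j$, and $\kappa_j\to0$ in $L^2$. By a diagonal argument we may assume that on each component $I$ of $\{W\neq0\}$ the curves $c_j$ converge in $C^1_{\mathrm{loc}}$ to a geodesic $c_I$, which is again simple. The functions $\alpha_jW_j$ and $\Ric(c_j',c_j')W_j^2$ converge pointwise and boundedly, with limit zero on $\{W=0\}$. Weak lower semicontinuity gives
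\[
\sum_IQ_{c_I}(W|_I)\leq\liminf_jQ_{c_j}(W_j)\leq2\delta.
\]
By Lemma~\ref{lem:brody} the sum on the left is at least $3\delta$, which is absurd.
\end{proof}

\subsection{Line fields}

Consider a smooth line field on an open set $U\subset M$, spanned locally by a $g_0$-unit vector field $e_1$. Let $\alpha$ and $\kappa$ refer to its integral curves, and put
\[
\sD w=e_1(w)+\tfrac12(\div e_1+\alpha)\,w.
\]
Neither $(\sD w)^2$ nor $\kappa^2$ depends on the sign of $e_1$.

\begin{lem}\label{lem:linefield}
If there are no simple entire lines, then there exist $\delta,N>0$, independent of $U$ and of the line field, such that all $w\in C^\infty_c(U)$ satisfy
\[
\int_U\Big((\sD w)^2-\Ric(e_1,e_1)w^2+N\kappa^2w^2\Big)\omega\geq\delta\int_Uw^2\omega.
\]
\end{lem}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:brody} and $N$ from Lemma~\ref{lem:curves}, with $l_0=\pi/\sqrt\delta$. On $[0,l_0]$ the function $\psi(s)=\sqrt{2/l_0}\,\sin(\pi s/l_0)$ satisfies $\int\psi^2=1$, $\int\psi\psi'=0$ and $\int(\psi')^2=\delta$.

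We work on the double cover of $U$ on which $e_1$ is a vector field. Let $\varphi_s$ be the flow of a compactly supported vector field that agrees with $e_1$ near the support of $w$, and write $\varphi_s^*\omega=m_s\omega$. For each point $x$ define
\[
W_x(s)=\psi(s)\,w(\varphi_s(x))\,m_s(x)^{1/2},\qquad0\leq s\leq l_0.
\]
On each component of $\{W_x\neq0\}$ the orbit of $x$ projects to a unit speed integral curve of the line field. Such a curve is simple, and along it
\[
W_x'+\tfrac12\alpha W_x=\big(\psi'(s)w+\psi(s)\sD w\big)(\varphi_s(x))\,m_s(x)^{1/2}.
\]
Apply Lemma~\ref{lem:curves} on each component, sum, and integrate over $x$. After the change of variables $x\mapsto\varphi_s(x)$ we obtain
\[
\int_0^{l_0}\!\!\int\Big((\psi'w+\psi\,\sD w)^2+\big(N\kappa^2-\Ric(e_1,e_1)-2\delta\big)\psi^2w^2\Big)\omega\,\d s\geq0.
\]
Carrying out the integration in $s$ gives the claim.
\end{proof}

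\subsection{The direction of degeneration}

Suppose that on an open set the dual metric of $h$ has the form
\begin{equation}\label{eq:frame}
h^\sharp=\lambda\,e_1\otimes e_1+\lambda^{-1}e_2\otimes e_2,
\end{equation}
where $\lambda\geq1$ is smooth and $(e_1,e_2)$ is a smooth oriented $g_0$-orthonormal frame. Then $\Lambda=\lambda+\lambda^{-1}$, and $(\lambda^{1/2}e_1,\lambda^{-1/2}e_2)$ is $h$-orthonormal. Write $\nabla e_a=\varpi^b_a\otimes e_b$, so that $\alpha=\varpi^1_1(e_1)$ and $\kappa=\varpi^2_1(e_1)$. Taking the divergence of \eqref{eq:frame} gives
\[
2\theta=\div(\lambda e_1)\,e_1+\lambda\nabla_{e_1}e_1+\div(\lambda^{-1}e_2)\,e_2+\lambda^{-1}\nabla_{e_2}e_2.
\]
Since $\div(\lambda e_1)+\alpha\lambda=2\sqrt\lambda\,\sD\sqrt\lambda$, we arrive at
\begin{equation}\label{eq:theta}
|\theta|^2_h=\Big(\sD\sqrt\lambda+\frac{\varpi^1_2(e_2)}{2\lambda^{3/2}}\Big)^2
+\frac\lambda4\Big(\lambda\kappa+e_2(\lambda^{-1})+\frac{\div e_2+\varpi^2_2(e_2)}{\lambda}\Big)^2.
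\end{equation}

\begin{prop}\label{prop:sufficient}
If there are no simple entire lines, then $\D(g)\leq C(\A([g])+1)$ for all metrics $g$.
\end{prop}

\begin{proof}
On $U=\{\Lambda>2\}$ the metric $h$ has the form \eqref{eq:frame}, with a frame that is determined up to sign. As $\nabla g_0$ is bounded, the forms $\varpi^1_1$ and $\varpi^2_1+\varpi^1_2$ have $g_0$-norm at most $C$, and hence $h$-norm at most $CG_h$. The $1$-forms
\[
\d\log\lambda+2\varpi^1_1\qquad\text{and}\qquad\lambda\varpi^2_1+\lambda^{-1}\varpi^1_2
\]
are components of $\nabla h^\sharp$ in an $h$-orthonormal frame, so their $h$-norms are at most $G_h$. Where $\lambda\geq2$, it follows that $|\d\log\lambda|_h\leq CG_h$ and $|\varpi^2_1|_h\leq CG_h/\lambda$. Evaluating on the frame and using $G_h\geq\sqrt\lambda$, we get
\begin{equation}\label{eq:framebounds}
\sqrt\lambda\,|e_1(\log\lambda)|\leq CG_h,\qquad
\sqrt\lambda\,|\kappa|\leq\frac{CG_h}{\lambda},\qquad
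|\varpi^1_2(e_2)|\leq\frac{CG_h}{\sqrt\lambda}.
\end{equation}

Let $0<\eps<\frac12$. Choose a smooth function $\zeta:\R\to[0,1]$ with $|\zeta'|\leq\eps$ which vanishes on $(-\infty,\log(1/\eps)]$ and equals $1$ near $+\infty$. Then $w=\zeta(\log\lambda)\sqrt\lambda$ belongs to $C^\infty_c(U)$, and
\[
\sD w=\zeta\,\sD\sqrt\lambda+\zeta'\sqrt\lambda\,e_1(\log\lambda).
\]
By \eqref{eq:theta} and \eqref{eq:framebounds} we have $|\sD w|\leq|\theta|_h+C\eps G_h$ and $|\kappa w|\leq C\eps G_h$. Furthermore, on all of $M$,
\[
|\Lambda-w^2|+|\tr_h\Ric-\Ric(e_1,e_1)w^2|\leq C_\eps,
\]
with $C_\eps$ independent of $h$. Recall also that $|\theta|_h\leq CG_h$. Lemma~\ref{lem:linefield} now yields
\[
\delta\,\D(g)\leq\int_M\big(|\theta|^2_h-\tr_h\Ric\big)\omega+C\eps\,\nu_h(M)+C_\eps.
\]
By \eqref{eq:GB} the integral equals $\A([g])-4\pi\chi(M)$. Since $\E_0(h)=\A([g])$, the estimate \eqref{eq:totalmass} gives $\nu_h(M)\leq C(\A([g])+\D(g))$. The claim follows on fixing $\eps$ small enough.
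\end{proof}

\subsection{Degenerating along an entire line}

The converse is not needed for Theorem~\ref{thm:existence}. It shows that the hypothesis of Proposition~\ref{prop:sufficient} cannot be weakened.

\begin{prop}\label{prop:necessary}
If $\A\geq\delta\,\D-C$ for some $\delta,C>0$, then there are no simple entire lines.
\end{prop}

\begin{proof}
A geodesic is determined by any one of its tangent lines. A simple geodesic is therefore injective or runs along an embedded closed geodesic. We exclude the two cases in turn, using metrics of the form \eqref{eq:frame} with $\lambda-1$ compactly supported, extended by $g_0$.

\emph{Injective lines.} Let $c$ be an injective entire line and $V$ a smooth function with compact support in its domain. By Section~\ref{sub:lines}, some Jacobi field along $c$ has nowhere vanishing normal component. The corresponding variation through geodesics foliates a thin rectangle around a subarc of $c$ containing the support of $V$. Let $e_1$ be the unit tangent field of this foliation, so that $\kappa=0$. For $w$ compactly supported in the rectangle put $\lambda=1+Rw^2$, and let $R\to\infty$. Then $\sD\sqrt\lambda=(Rw\,\sD w+O(1))/\sqrt\lambda$, and \eqref{eq:theta} gives
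\[
R^{-1}|\theta|^2_h\leq(\sD w)^2+\frac{2Rw^2\,e_2(w)^2}{(1+Rw^2)^3}+O(R^{-1/2}).
\]
The middle term is bounded and tends to zero pointwise. Dividing the assumed inequality by $R$ and using \eqref{eq:GB}, we find
\[
\int\Big((\sD w)^2-\Ric(e_1,e_1)w^2\Big)\omega\geq\delta\int w^2\omega.
\]
Choose coordinates $(s,y)$ with $e_1=\partial_s$ and $c=\{y=0\}$, and write $\omega=m\,\d s\wedge\d y$. Take $w=m^{-1/2}V(s)\psi(y)$ and let $\psi^2$ approach the Dirac measure at $0$. We obtain $Q_c(V)\geq\delta\int V^2\d s$, in contradiction to Lemma~\ref{lem:notstable}.

\emph{Closed geodesics.} Let $c$ be an embedded closed geodesic of length $l$. We claim that every smooth positive $l$-periodic function $W$ satisfies
\begin{equation}\label{eq:ermakov}
\frac14\int_0^lW^4\big(W''+kW-W^{-3}\big)^2\d s\geq\delta\int_0^lW^2\d s.
\end{equation}
Let $(s,y)$ be oriented Fermi coordinates for $g_0$ along $c$. Let $e_1$ be the unit vector field in the direction of $\partial_s+r(s)y\,\partial_y$, where $r=W'/W+\frac32\alpha$. Locally, its integral curves are the graphs of the constant multiples of $v^{-3/2}W$. The linearisation at $c$ of the curvature $\kappa$ of a graph is a second order operator with leading coefficient $1$, and its kernel consists of the normal components of Jacobi fields. By Section~\ref{sub:lines} it is $v^{-3/2}\circ(\partial_s^2+k)\circ v^{3/2}$. Consequently
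\[
\kappa=y\,\frac{W''+kW}{W}+O(y^2),\qquad\div e_1=r+O(y).
\]
Put $\rho=(y^2+\eps^2)^{1/2}$ and $\lambda=1+\psi(y)W^2/\rho$, where $\psi\geq0$ is a fixed cut-off function equal to $1$ near $0$. By \eqref{eq:theta}, both $\Lambda$ and $|\theta|^2_h$ are $O(1/\rho)$, uniformly in $\eps$. As $|y|+\eps/|y|\to0$, we have uniformly in $s$
\[
\rho\lambda\to W^2,\qquad e_1(\log\lambda)\to\frac{2W'}{W}-r,\qquad
\frac{y}{|y|}\big(\lambda\kappa+e_2(\lambda^{-1})\big)\to W(W''+kW)+W^{-2}.
\]
Hence, as $\eps\to0$, the quotient $\D(h)/(2|\log\eps|)$ tends to $\int_0^lW^2\d s$. By \eqref{eq:GB} and \eqref{eq:theta}, the quotient $\A([h])/(2|\log\eps|)$ tends to
\[
Q_c(W)+\frac14\int_0^lW^4\big(W''+kW+W^{-3}\big)^2\d s.
\]
Since $Q_c(W)=-\int_0^lW(W''+kW)\,\d s$, this proves \eqref{eq:ermakov}.

Now consider the monodromy of \eqref{eq:hill}, an element of $\mathrm{SL}(2,\R)$. Suppose that its eigenvalues are not real. Then there is a complex solution $Z$ with periodic modulus whose real and imaginary parts have Wronskian $\pm1$. The function $W=|Z|$ solves Ermakov's equation $W''+kW=W^{-3}$, contradicting \eqref{eq:ermakov}.

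So there is a real solution $W\not\equiv0$ with $W(s+l)=\mu W(s)$. No such solution has a zero: two consecutive zeros would be at most $l$ apart and would bound an injective entire line. In particular $\mu>0$, and we may take $W>0$. If $\mu=1$, then large multiples of $W$ violate \eqref{eq:ermakov}. Hence $\mu\neq1$, and there is a second positive solution, with multiplier $1/\mu$. The quotient of the two is a projective parameter on all of $\R$ with values in $(0,\infty)$. Therefore no entire line runs along $c$.
\end{proof}

Propositions~\ref{prop:sufficient} and \ref{prop:necessary} together prove:

\thmcoercive*

\section{Minimising sequences of bounded distortion}

In this section $\proj$ is arbitrary and $\sigma\in\{0,1\}$ is fixed.

\subsection{A comparison metric}

Around each $p\in M$ we use normal coordinates for $\nabla$ defined by a $g_0$-orthonormal basis of $T_pM$. They exist on a coordinate ball of uniform radius, on which $g_0$, the Christoffel symbols $\Gamma^a_{bc}$ of $\nabla$ and their derivatives are uniformly bounded. We decrease the constant $\delta_0$ of Lemma~\ref{lem:local} so that this ball contains all points within $g_0$-distance $2\delta_0$ of $p$. Write $\disc_r=\{z\in\mathbb{C}:|z|\leq r\}$.

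\begin{prop}\label{prop:holefilling}
There exists $\eps_0>0$ with the following property. Let $g$ be a metric and $f:\disc_3\to(M,g)$ a conformal embedding whose image has $g_0$-diameter at most $\delta_0$. If $\nu_g(f(\disc_3\setminus\disc_1))\leq\eps_0^2$, then
\[
\nu_g\big(f(\disc_1)\big)\leq C\,\nu_g\big(f(\disc_3\setminus\disc_1)\big)+C\big(\E_\sigma(g)-\inf\E_\sigma\big).
\]
\end{prop}

\begin{proof}
Identify $\disc_3$ with its image and put $\eps^2=\nu_g(\disc_3\setminus\disc_1)$. By conformality, Fubini's theorem and the Cauchy--Schwarz inequality, there is $\rho\in(2,3)$ such that the boundary $c$ of $\Omega=\disc_\rho$ satisfies
\begin{equation}\label{eq:goodcircle}
\int_cG_g\,\d s_g\leq C\eps.
\end{equation}

\emph{Step 1: an almost parallel metric.} Let $p$ be a point of $c$ at which $\tr_gg_0$ attains its minimum over $c$. After a homothety we may assume that $d\mu_g=\omega$ at $p$. We choose the normal coordinates $x$ at $p$ so that $g(p)$ agrees with the constant metric
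\[
\bar g=\lambda^{-1}(\d x^1)^2+\lambda\,(\d x^2)^2
\]
for some number $\lambda\geq1$. Let $\ell$ be the $g$-length of $c$. On $c$ we have $G_g^2\geq(\tr_gg_0)(p)\geq\lambda$, so \eqref{eq:goodcircle} gives
\begin{equation}\label{eq:length}
\ell\sqrt\lambda\leq C\eps.
\end{equation}
On the ellipse $B=\{|x|_{\bar g}\leq2\ell\}$ we thus have $|x^1|\leq C\eps$ and $|x^2|\leq C\eps/\lambda$. In particular, $B$ lies in the coordinate ball if $\eps_0$ is small.

The $x^1$-axis is a geodesic, so $\Gamma^2_{11}$ vanishes on it. Hence $|\Gamma^2_{11}|\leq C|x^2|\leq C/\lambda$ on $B$. In the sum $|\Gamma|^2_{\bar g}=\sum\bar g_{aa}\bar g^{bb}\bar g^{cc}(\Gamma^a_{bc})^2$, the symbol $\Gamma^2_{11}$ has weight $\lambda^3$ and all others have weight at most $\lambda$. Therefore $|\Gamma|^2_{\bar g}\leq C\lambda$ on $B$. Since $|\nabla\bar g|_{\bar g}\leq2|\Gamma|_{\bar g}$ and $\tr_{\bar g}g_0\leq C\lambda$, we conclude that
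\begin{equation}\label{eq:barg}
G^2_{\bar g}\leq C\lambda\quad\text{on }B,\qquad\nu_{\bar g}(B)\leq C\lambda\ell^2\leq C\eps^2.
\end{equation}

\emph{Step 2: comparing $g$ with $\bar g$.} Let $q=|g-\bar g|_{\bar g}$, a Lipschitz function on $B$. Where $q\leq\frac12$ we have $\frac12\bar g\leq g\leq\frac32\bar g$ and
\begin{equation}\label{eq:dq}
|\d q|_g\leq C(G_g+G_{\bar g}).
\end{equation}
Follow $c$, starting at $p$, for as long as it stays in $B\cap\{q\leq\frac12\}$. The arc traversed has $\bar g$-length at most $\sqrt2\,\ell$, so it does not reach $\partial B$. Integrating \eqref{eq:dq} and using \eqref{eq:goodcircle}--\eqref{eq:barg} shows that $q\leq C\eps$ along it, which is less than $\frac18$ if $\eps_0$ is small. Hence the arc is all of $c$. The disc $\Omega$ lies in the coordinate ball, where it is the region enclosed by $c$. As $B$ is convex, $\Omega\subset B$.

Put $\hat q=\min(q,\frac12)$. By \eqref{eq:barg}, \eqref{eq:dq} and conformal invariance, the Euclidean Dirichlet integral of $\hat q$ over $\disc_\rho\setminus\disc_1$ is at most $C\eps^2$. Since $\hat q\leq C\eps$ on $\partial\disc_\rho$, the Poincar\'e inequality gives
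\begin{equation}\label{eq:poincare}
\int_{\disc_\rho\setminus\disc_1}\hat q^{\,2}\,|\d z|^2\leq C\eps^2.
\end{equation}

\emph{Step 3: the competitor.} Fix smooth functions $\psi(z)$ and $\beta(t)$ with values in $[0,1]$ such that $\psi=0$ near $\disc_1$, $\psi=1$ outside $\disc_2$, $\beta=1$ for $t\leq\frac14$ and $\beta=0$ for $t\geq\frac13$. Define
\[
g'=\bar g+\psi\,\beta(q)\,(g-\bar g)\quad\text{on }\Omega,\qquad g'=g\quad\text{on }M\setminus\Omega.
\]
The two expressions agree near $c$, so $g'$ is a smooth metric. In $\Omega$, away from the support of $\psi\beta(q)$, it equals $\bar g$. This support is contained in $(\disc_\rho\setminus\disc_1)\cap\{q<\frac12\}$, where $g$, $g'$ and $\bar g$ are uniformly comparable. There the product rule and \eqref{eq:dq} give
\[
\nu_{g'}\leq C\big(\nu_{\bar g}+\nu_g+\hat q^{\,2}|\d\psi|^2_g\,d\mu_g\big).
\]
By conformality $|\d\psi|^2_g\,d\mu_g\leq C|\d z|^2$. Hence \eqref{eq:barg} and \eqref{eq:poincare} imply $\nu_{g'}(\Omega)\leq C\eps^2$. Since $\E_\sigma(g')\geq\inf\E_\sigma$, the proposition follows from Lemma~\ref{lem:local}.
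\end{proof}

\subsection{Decay in conformal coordinates}

Let $g_j=\e^{2u_j}h_j$ be a minimising sequence for $\E_\sigma$ with $\sup_j\D(g_j)<\infty$, and write $\Lambda_j=\tr_{h_j}g_0$. For the rest of this section, constants may depend on the sequence, and we pass to subsequences without changing notation. The following argument is familiar from the theory of minimal surfaces; compare \cite{SY}.

\begin{lem}\label{lem:uniformise}
There are constant curvature metrics $\hat g_j$, converging smoothly to a metric $\hat g$, and orientation preserving conformal diffeomorphisms $f_j:(M,\hat g_j)\to(M,g_j)$ such that:
\begin{enumerate}
\item[(i)] the maps $f_j:(M,\hat g)\to(M,g_0)$ are uniformly equicontinuous;
\item[(ii)] if the $\hat g$-area of measurable sets $S_j$ tends to zero, then so does the $g_0$-area of $f_j(S_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $\D(g_j)$ is the Dirichlet integral of the identity map $(M,g_j)\to(M,g_0)$. Suppose that $M$ has positive genus. A homotopically non-trivial annulus of modulus $m$ in $(M,g_j)$ contributes at least $m$ times the squared systole of $g_0$ to this integral, so the moduli of such annuli are bounded. The collar lemma and Mumford's compactness theorem \cite{Mum}, or their elementary analogues for flat tori, then provide $\hat g_j$ and $f_j$. If $M$ is the sphere, we take for $\hat g_j=\hat g$ a round metric and normalise $f_j$ so that it fixes three given points.

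In either case the maps $f_j:(M,\hat g)\to(M,g_0)$ have bounded Dirichlet integrals. Let $B_r(z)$ denote the open $\hat g$-ball. By the Courant--Lebesgue lemma, for small $r$ and all $z$ and $j$ there is $\rho\in(r,\sqrt r)$ such that the Jordan curve $f_j(\partial B_\rho(z))$ has $g_0$-length at most $C|\log r|^{-1/2}$. It bounds a disc of comparably small diameter. This disc is not the image of $M\setminus B_\rho(z)$, because that set is not a disc in positive genus, and contains two of the three fixed points in genus zero. So it is the image of $B_\rho(z)$, which proves (i).

For (ii) we use M\"uller's theorem \cite{Mu}: for a family of planar maps that is bounded in $H^1$ and has non-negative Jacobians, the Jacobians are locally bounded in $L\log L$. By (i) we may assume that $(f_j)$ converges uniformly, so the theorem applies in finitely many fixed charts. Thus the Jacobians of the $f_j$ are uniformly integrable.
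\end{proof}

By \eqref{eq:totalmass} the measures $f_j^*\nu_{g_j}$ have bounded mass. We may assume that they converge weakly to a finite measure $\nu$.

\begin{lem}\label{lem:decay}
There exists $\vartheta>0$ such that $\nu(B_r(z))\leq Cr^{\vartheta}$ for all $z\in M$ and $r>0$.
\end{lem}

\begin{proof}
For small $r$, identify the closed $\hat g_j$-ball of radius $6r$ about $z$ with $\disc_3$ by a rotationally symmetric conformal map. If $r$ is below a threshold independent of $z$, and $j$ is large, then $B_{3r/2}(z)\subset\disc_1$ and $\disc_3\subset B_{7r}(z)$. By Lemma~\ref{lem:uniformise}(i) we may also assume that $f_j(\disc_3)$ has $g_0$-diameter at most $\delta_0$. We apply Proposition~\ref{prop:holefilling} and let $j\to\infty$. This gives
\begin{equation}\label{eq:hole}
\nu(B_r(z))\leq C_1\,\nu\big(B_{8r}(z)\setminus B_r(z)\big)
\end{equation}
with a constant $C_1$, whenever the annulus on the right has measure less than $\eps_0^2$.

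For fixed $z$ the measure of this annulus tends to zero with $r$. Hence $\nu$ has no atoms. By compactness there is then $r_0>0$ such that $\nu(B_{8r_0}(z))<\eps_0^2$ for all $z$, and \eqref{eq:hole} holds for all $z$ and $r\leq r_0$. Adding $C_1\nu(B_r(z))$ to both sides yields
\[
\nu(B_r(z))\leq\frac{C_1}{C_1+1}\,\nu(B_{8r}(z)),
\]
and the lemma follows by iteration.
\end{proof}

We can now rule out degeneration. Let $S^2_+\to M$ be the bundle of inner products on the tangent spaces.

\begin{lem}\label{lem:bounded}
After rescaling each $g_j$ by a constant, there is a compact set $\mathcal{K}\subset S^2_+$ such that the $g_0$-area of $Z_j=\{p\in M:g_j(p)\notin\mathcal{K}\}$ tends to zero.
\end{lem}

\begin{proof}
Put $a_j=\log\Lambda_j\circ f_j>0$ and $b_j=u_j\circ f_j$. By \eqref{eq:logLambda} and conformal invariance,
\begin{equation}\label{eq:ab}
\big(|\d a_j|^2_{\hat g}+|\d b_j|^2_{\hat g}\big)d\mu_{\hat g}\leq Cf_j^*\nu_{g_j}.
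\end{equation}
We rescale $g_j$ so that $b_j$ has mean value zero with respect to $\hat g$.

The mean values $m_j$ of $a_j$ are bounded. Indeed, suppose that $m_j\to\infty$. By the Poincar\'e inequality, the $\hat g$-area of $S_j=\{a_j\leq m_j/2\}$ tends to zero. By Lemma~\ref{lem:uniformise}(ii), so does the $g_0$-area of $f_j(S_j)$. But the complement of $f_j(S_j)$ has $g_0$-area at most $\e^{-m_j/2}\D(g_j)$, which also tends to zero. This is impossible.

Thus $a_j$ and $b_j$ converge weakly in $H^1$, and strongly in $L^2$, to functions $a$ and $b$. By \eqref{eq:ab} and Lemma~\ref{lem:decay}, the Dirichlet integrals of $a$ and $b$ over any ball of radius $r$ are at most $Cr^\vartheta$. Morrey's Dirichlet growth theorem \cite[\S3.5]{Mo} shows that $a$ and $b$ are H\"older continuous, so $|a|+|b|\leq N$ for some $N$. The $\hat g$-area of $\{|a_j|+|b_j|>N+1\}$ therefore tends to zero. The inequality $\log\Lambda+|u|\leq N+1$ defines a compact set $\mathcal{K}\subset S^2_+$, and Lemma~\ref{lem:uniformise}(ii) completes the proof.
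\end{proof}

\subsection{The limit metric}

Let $\mathcal{W}$ be the set of $H^1$ sections $g$ of $S^2(T^*M)$ which satisfy $N^{-1}g_0\leq g\leq Ng_0$ almost everywhere for some $N$. We can write
\[
\E_\sigma(g)=\int_M\mathsf{b}_g(\nabla g,\nabla g)\,\omega,
\]
where $\mathsf{b}_g$ is a positive semi-definite bilinear form depending smoothly on the point $g(p)\in S^2_+$. This defines $\E_\sigma$ on $\mathcal{W}$. By mollification, each $g\in\mathcal{W}$ is the limit, in $H^1$ and almost everywhere, of smooth metrics with uniform upper and lower bounds, and $\E_\sigma$ converges along such a sequence. Hence the infimum of $\E_\sigma$ over $\mathcal{W}$ equals the infimum over smooth metrics, and \eqref{eq:lagrangian} remains valid on $\mathcal{W}$.

\begin{lem}\label{lem:regularity}
Every minimiser $g$ of $\E_\sigma$ in $\mathcal{W}$ is smooth.
\end{lem}

\begin{proof}
Take $\eta=0$ in \eqref{eq:lagrangian}. The quantities $A$, $\theta$ and $\sigma X_h+\grad_hu$ depend linearly on $\nabla g$ and determine it. So $L_0(g)$ is a positive definite quadratic form in $\nabla g$ plus a term of order zero, with coefficients depending smoothly on $g(p)$. We are thus in the setting of Morrey's regularity theory for two-dimensional variational problems.

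In a coordinate disc $B_{2r}$, compare $g$ with $\bar g+\psi(g-\bar g)\in\mathcal{W}$. Here $\bar g$ is the mean value of the matrix $g$ over $B_{2r}\setminus B_r$, and $\psi$ is a cut-off function which vanishes on $B_r$ and equals $1$ near $\partial B_{2r}$. Minimality and the Poincar\'e inequality give
\[
\int_{B_r}|\partial g|^2\leq C\int_{B_{2r}\setminus B_r}|\partial g|^2+Cr^2,
\]
with $C$ depending on the bounds for $g$. By hole-filling and the Dirichlet growth theorem, $g$ is H\"older continuous. It is also a weak solution of the Euler--Lagrange system
\[
\partial_a\big(\mathsf{a}^{ab}(x,g)\,\partial_bg\big)=F(x,g,\partial g),
\]
where $\mathsf{a}$ is smooth and positive definite and $F$ is a quadratic polynomial in $\partial g$ with smooth coefficients. H\"older continuous $H^1$ solutions of such systems are of class $C^{1,\alpha}$, and then smooth by Schauder theory; see \cite{Mo} and \cite[Ch.~VI]{Gi}.
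\end{proof}

We are ready to prove:

\thmcompact*

\begin{proof}
For $\E$ we take $\sigma=1$. For $\A$ we take $\sigma=0$ and represent the given conformal structures by metrics with area form $\omega$, which form a minimising sequence for $\E_0$. Rescale the metrics and choose $\mathcal{K}$ and $Z_j$ as in Lemma~\ref{lem:bounded}. Let $\psi:S^2_+\to[0,1]$ be smooth, compactly supported and equal to $1$ near $\mathcal{K}$. The metrics
\[
\tilde g_j=g_0+\psi(g_j)(g_j-g_0)
\]
are uniformly comparable to $g_0$, and they agree with $g_j$ near $M\setminus Z_j$. They are bounded in $H^1$, since $\nu_{g_j}(M)$ is bounded and $g_j$ is uniformly comparable to $g_0$ wherever it lies in the support of $\psi$. We may therefore assume that $\tilde g_j$ converges to some $g\in\mathcal{W}$, weakly in $H^1$ and almost everywhere. In particular $g_j\to g$ in measure.

Since $\mathsf{b}$ is positive semi-definite,
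\[
\E_\sigma(g_j)\geq\int_{M\setminus Z_j}\mathsf{b}_{\tilde g_j}(\nabla\tilde g_j,\nabla\tilde g_j)\,\omega
\geq\int_{M\setminus Z_j}\mathsf{b}_{\tilde g_j}(\nabla g,2\nabla\tilde g_j-\nabla g)\,\omega.
\]
The sections $\mathbf{1}_{M\setminus Z_j}\mathsf{b}_{\tilde g_j}(\nabla g,\cdot\,)$ converge strongly in $L^2$ to $\mathsf{b}_g(\nabla g,\cdot\,)$, so the last integral tends to $\E_\sigma(g)$. Thus $g$ minimises $\E_\sigma$ in $\mathcal{W}$, and it is smooth by Lemma~\ref{lem:regularity}. If $\sigma=0$, then $\A([g])\leq\E_0(g)=\inf\A$, so $[g]$ minimises $\A$.
\end{proof}

\section{Existence and non-existence of minimisers}

\subsection{Surfaces without simple entire lines}

The main result now follows.

\thmexistence*

\begin{proof}
Since $\A\leq\E$, Proposition~\ref{prop:sufficient} shows that every minimising sequence for $\A$ or for $\E$ has bounded total distortion. Theorem~\ref{thm:compact} provides smooth minimisers. If an infimum is zero, the corresponding minimiser satisfies $\Phi_g=0$ or $A_{[g]}=0$, respectively.
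\end{proof}

The following sufficient condition is easy to check.

\begin{cor}\label{cor:negative}
If $\proj$ contains a connection whose symmetrised Ricci tensor is negative definite, then $\E$ and $\A$ have smooth minimisers.
\end{cor}

\begin{proof}
Write this connection as $\nabla+\sym(\eta)$. Its Ricci tensor satisfies $\Ric'(\xi,\xi)=\Ric(\xi,\xi)-(\nabla_\xi\eta)(\xi)+\eta(\xi)^2$. For a compactly supported function $W=v^{1/2}J$ along a geodesic, an integration by parts in \eqref{eq:affineindex} gives
\[
Q_c(W)=\int\Big(\big(\dot J+\eta(\dot\gamma)J\big)^2-\Ric'(\dot\gamma,\dot\gamma)J^2\Big)\d t\geq\delta\int v^2J^2\d t=\delta\int W^2\d s
\]
for some $\delta>0$. By Lemma~\ref{lem:notstable} there are no entire lines.
\end{proof}

\begin{rmk}\leavevmode
\begin{enumerate}
\item[(i)] The hypothesis of Theorem~\ref{thm:existence} is open. Suppose that $\proj_j\to\proj$ smoothly and that each $\proj_j$ has a simple entire line. Lemma~\ref{lem:notstable} yields simple $\proj_j$-geodesics with lowest Dirichlet eigenvalue less than $1/j$. The proof of Lemma~\ref{lem:brody} then produces a simple entire line for $\proj$.
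\item[(ii)] If $\nabla$ is the Levi-Civita connection of $g_0$, then \eqref{eq:hill} is the usual Jacobi equation. If the geodesic flow is Anosov, there are no conjugate points and the stable and unstable solutions along each geodesic are distinct \cite{Kl,Eb}. Their quotient is a projective parameter with values in a half-line, so there are no entire lines. By (i), Theorem~\ref{thm:existence} applies to all nearby projective structures.
\item[(iii)] If $\proj$ is properly convex, take for $g_0$ its Blaschke metric. Then $X_{g_0}=0$ and $\Ric=-g_0$ \cite{Lo,La}. By \eqref{eq:GB},
\[
\E(g)\geq4\pi\chi(M)+\D(g)\geq4\pi\chi(M)+2\int_M\omega,
\]
with equality throughout exactly when $h=g_0$ and $u$ is constant. The metric provided by Theorem~\ref{thm:existence} is therefore homothetic to the Blaschke metric.
\end{enumerate}
\end{rmk}

\subsection{Example: a limit of negatively curved tori}

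For $t\geq0$ consider the torsion-free connection on $\R^2/\mathbb{Z}^2$ with Christoffel symbols
\[
\Gamma^2_{11}=-1,\qquad\Gamma^1_{12}=\Gamma^1_{21}=-t,\qquad\Gamma^2_{22}=t,
\]
all others being zero. Its Ricci tensor is $-2t\,\d x^2-2t^2\d y^2$, so Corollary~\ref{cor:negative} applies for $t>0$. For $t=0$ we have $\E(\eps^{-1}\d x^2+\eps\,\d y^2)=\eps^3$, hence $\inf\E=0$. The geodesics are then the vertical circles and the projections of the parabolas $y''=1$, and the latter are not closed. A Riemannian torus has a closed geodesic in every non-trivial free homotopy class, so this structure is not metrisable and $\E$ has no minimiser. Thus negative definiteness cannot be relaxed to semi-definiteness in Corollary~\ref{cor:negative}, and Theorem~\ref{thm:existence} does not extend to the closure of the set of structures it covers.

\subsection{Non-existence in every genus}

Finally, we compactify a surface with a Euclidean end by attaching a hemisphere along its line at infinity. This gives:

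\thmnonexistence*

\begin{proof}
Equip $S^2$ with the projective structure whose geodesics are the great circles. Central projection identifies the open northern hemisphere with $\R^2$ and its straight lines. Remove the disc $\{|x|<1\}$ and glue in a compact oriented surface of the required genus with one boundary component. Let $M$ be the resulting closed surface and $N\subset M$ the modified open hemisphere. Choose a metric $g_N$ on $N$ which is Euclidean on $\{|x|\geq1\}$. By \cite{KM}, after a small perturbation in the glued part we may assume that on some disc the only Killing $2$-tensors of $g_N$ are its constant multiples. The geodesics of $g_N$ on $N$, together with the great circles on $S^2\setminus\{|x|\leq1\}$, define a smooth projective structure $\proj$ on $M$.

The map $x\mapsto x/R$ extends to a projective transformation of $S^2$. Let $g_R$ be $R^2$ times the pull-back of the unit round metric under this transformation. Its geodesics are the great circles, and $g_R=|\d x|^2+O(R^{-2})$ in $C^1$ on the annulus $\{1\leq|x|\leq2\}$. Using a fixed cut-off function on this annulus, interpolate between $g_N$ on the inside and $g_R$ on the outside. For the resulting metric on $M$, the tensor $\Phi$ is $O(R^{-2})$ on the annulus and zero elsewhere. Letting $R\to\infty$ shows that $\inf\E=0$.

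Suppose that a metric $g$ on $M$ metrises $\proj$. On $N$ the metrics $g$ and $g_N$ have the same geodesics. By a classical result (see \cite{MTo}), $(d\mu_{g_N}/d\mu_g)^{4/3}g$ is then a Killing tensor of $g_N$. It is a constant multiple of $g_N$ on a disc, and hence on all of $N$, because a Killing tensor on a connected manifold is determined by a finite jet at one point. It follows that $g|_N$ is itself a constant multiple of $g_N$. This is impossible, since $g_N$ has infinite area.
\end{proof}

\end{document}
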